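\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dalt}{dalt}

\title[Extremal ratios for positive braids]{Extremal dealternation number and Khovanov width of positive braids with fixed braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For closed positive $n$--braids of braid index $n$, we show that the dealternation number is at most $\frac12-\frac{1}{\lfloor n^2/4\rfloor+2}$ times the crossing number. This settles the extremal problem for five strands. For the Khovanov width, we widen the gap to one-half from order $n^{-2}$ to the correct order $n^{-1}$, with the optimal constant for every even $n$.
\end{abstract}
\maketitle

\section{Introduction}

The dealternation number $\dalt(L)$ of a link $L$ counts the crossings that must be changed, in the most favourable diagram of $L$, to obtain an alternating diagram. For non-split links it is related to the Khovanov width and the crossing number by
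\[w_{Kh}(L)-2\leq \dalt(L)\leq c(L)/2;\]
see~\cite[Theorem~8]{CK} for the first inequality. Baader, Feller, Lewark and Zentner~\cite{BFLZ} proved that closed positive $n$--braids of braid index $n$ satisfy $\dalt/c\leq\frac12-\frac1{2(n^2-n+1)}$, and asked for the optimal bound. That bound is $\frac14$ for $n=3$ and $\frac13$ for $n=4$~\cite{AK,BFLZ}. Later work treats torus knots with few strands~\cite{JLPZ} and $3$--braids~\cite{T}, but we know of no improvement of the general bound for any $n\geq5$, either for $\dalt$ or for $w_{Kh}$.

\begin{theorem}\label{thm:dalt}
If a link $L$ of braid index $n\geq3$ is the closure of a positive $n$--braid, then
\[\frac{\dalt(L)}{c(L)}\leq\frac12-\frac1{\lfloor n^2/4\rfloor+2}.\]
\end{theorem}

For large $n$, this multiplies the known gap to one-half by eight. For $n=5$, it lowers the bound from $\frac{10}{21}$ to $\frac38$. For the Khovanov width, we improve the order of magnitude of the gap.

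\begin{theorem}\label{thm:width}
Let $L$ be the closure of a positive braid word of length $c$ on $n\geq2$ strands in which every generator occurs. Let $n'$ be the largest odd integer not exceeding $n$. Then, with coefficients in $\mathbb Z$ or in any field,
\[\frac{w_{Kh}(L)-2}{c}\leq\frac12-\frac1{2n'}.\]
\end{theorem}

To discuss sharpness, write $r_n$ and $r_n^{Kh}$ for the suprema of $\dalt/c$ and $(w_{Kh}-2)/c$ over all non-split closed positive $n$--braids of braid index $n$.

\begin{proposition}\label{prop:sharp}
We have $r_n\geq r_n^{Kh}\geq\frac12-\frac1{2(n-1)}$ for all $n\geq2$. Consequently,
\begin{enumerate}
\item[\emph{(i)}] $r_5=r_5^{Kh}=\frac38$,
\item[\emph{(ii)}] $r_n^{Kh}=\frac12-\frac1{2(n-1)}$ for all even $n$,
\item[\emph{(iii)}] $\frac12-\frac1{2(n-1)}\leq r_n^{Kh}\leq\frac12-\frac1{2n}$ for all odd $n$.
\end{enumerate}
\end{proposition}

We do not determine $r_n$ for $n\geq6$, nor the exact value of $r_n^{Kh}$ for odd $n\geq7$.

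Theorem~\ref{thm:width} comes from a vanishing result for arbitrary diagrams. Write $|D|$ for the number of link components of a diagram $D$. For a set $X$ of crossings, let $D_X$ be the diagram obtained by B-smoothing (that is, $1$--resolving) the crossings in $X$. Let $\kappa(D,X)$ be the number of classes of components of $D$ under the equivalence relation generated by meeting at a crossing in $X$. We use the grading $\delta=j-2h$, where $j$ is the quantum degree and $h$ the homological degree.

\begin{theorem}\label{thm:vanish}
Let $D$ be a connected diagram with $c_-$ negative crossings, and let $X$ be any set of crossings. Over any field, the reduced Khovanov homology of $D$ is supported in degrees
\[\delta\geq|D_X|-\kappa(D,X)-c_-.\]
\end{theorem}

If $X$ contains all crossings, this is the estimate behind the bound of the width by the Turaev genus~\cite{CKS,M}. The new point is that the curves of $D_X$ may cross each other.

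Section~\ref{sec:dalt} proves Theorem~\ref{thm:dalt} by a weighted count of faces. Section~\ref{sec:width}, which is independent of it, proves Theorems~\ref{thm:vanish} and~\ref{thm:width}. Section~\ref{sec:sharp} contains the examples.

\section{Faces and dealternation number of positive braids}\label{sec:dalt}

A checkerboard colouring divides the crossings of a diagram into two kinds, according to the colour of the corners merged by the A-smoothing. Call one kind \emph{bad}. Changing all bad crossings makes the diagram alternating. In a closed positive braid, the bad crossings are the $\sigma_j$ with $j$ of a given parity. The first lemma is a general form of the moves of Abe and Kishimoto~\cite[Lemmas~2.1 and~2.2]{AK}.

\begin{lemma}\label{lem:flip}
A tangle in a disc with $2r\geq2$ ends, all of whose crossings are bad, can be replaced by one with $r-1$ bad crossings without changing the link.
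\end{lemma}

\begin{proof}
Surround the tangle by a circle passing over all its ends. This reverses the colouring inside the circle, so the old crossings are no longer bad. Every second new crossing is bad. Smooth one of these $r$ bad crossings. The result is the connected sum of the link with an unknot.
\end{proof}

Let $L$ be as in Theorem~\ref{thm:dalt}. All positive $n$--braid words with closure $L$ have length $c=c(L)$; see~\cite[Section~2]{BFLZ}. Until the proof of the theorem, we assume that $n\geq5$ and that none of these words misses a generator. Then every generator occurs at least twice, since otherwise $L$ would be a connected sum of braid index less than $n$. We draw words vertically and read them cyclically.

A \emph{face in column $j$} is the region between two consecutive crossings $\sigma_j$. It has \emph{type} $(a,b)$ if it has $a$ \emph{left crossings} $\sigma_{j-1}$ and $b$ \emph{right crossings} $\sigma_{j+1}$. Its \emph{right children} are the $\max(b-1,0)$ faces of column $j+1$ lying between its right crossings. \emph{Left children} are defined likewise. Thus the right children are the faces with $a=0$ outside column $1$, and the left children are the faces with $b=0$ outside column $n-1$. We use the following names:
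\[
\begin{array}{c|c|c|c}
\text{bigon}&\text{triangle}&\text{left arch}&\text{right arch}\\ \hline
(0,0)&(0,1)&(0,b),\ b\geq2&(a,0),\ a\geq2
\end{array}
\]
A \emph{twist region} is a maximal sequence of crossings joined by bigons. It is \emph{adjacent} to the faces directly above and below it in its column.

Among the words for $L$ with the smallest sum of indices, fix one with the smallest number $t$ of twist regions. It has $c-t$ bigons. It has no face of type $(1,0)$, because a braid relation at such a face would lower the sum of indices. Hence every left child is a bigon or a right arch.

A twist region is \emph{capped} if it is the set of all left crossings of a right arch, its \emph{cap}. We call a twist region \emph{short} if it has length one, \emph{poor} if it is capped and has length two, and \emph{rich} otherwise.

A bigon is \emph{special} if it is a child both of a face $W$ of type $(0,2)$ and of a face $E$ of type $(2,0)$. It is then the central bigon of a subword
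\[\sigma_{i-1}\sigma_{i+1}\,\sigma_i^2\,\sigma_{i-1}\sigma_{i+1}.\]
We write $N$ and $S$ for the faces directly above and below it. Both have at least one left and one right crossing. Observe:
\begin{equation}\label{eq:uncapped}
\text{no twist region adjacent to $W$ or $E$ is capped.}
\end{equation}
Indeed, a region adjacent to $W$ consists of left crossings of $N$ or $S$, which are not arches. A cap of a region adjacent to $E$ would have $E$ as a child, whereas the children of a cap are bigons.

Proceeding from column $n-1$ to column $1$, we now declare some faces \emph{active} and \emph{choose} some of these.
\begin{itemize}
\item All triangles are active. The arch $W$ of a special bigon is active if $N$ has exactly one right crossing, all left children of $N$ are bigons, and the twist region below $E$ is not adjacent to a chosen face. No other face is active.
\item The active faces join the twist regions of a column into maximal \emph{chains} $R_0,F_1,R_1,\dots,F_k,R_k$ with $k\geq0$, listed upwards. Only in column $1$ can they form a cycle. In that case we cut the cycle at one active face, which then belongs to no chain.
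\item A face $F_r$ of a chain is \emph{movable} if $R_{r-1}$ or $R_r$ is short. In each maximal sequence of consecutive movable faces, choose the first, the third, and so on.
\item A chain is \emph{exceptional} if $k=2$, the regions $R_0$ and $R_2$ are poor, and $R_1$ has length two. In such a chain, choose $F_1$.
\end{itemize}
Note that no twist region is adjacent to two chosen faces. Let $\nu$ be the number of chosen faces.

\begin{lemma}\label{lem:moves}
We have $2\dalt(L)\leq t-\nu-1$.
\end{lemma}

\begin{proof}
Declare the columns of one parity bad. A \emph{bad tangle} is a tangle with four ends and only bad crossings. Initially, the bad crossings are partitioned into bad tangles by the twist regions. We save one bad tangle for each chosen face in a bad column, using
\begin{equation}\label{eq:slide}
\sigma_j^p\sigma_{j\pm1}\sigma_j=\sigma_{j\pm1}\sigma_j\sigma_{j\pm1}^p
\end{equation}
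and the same relation read backwards.

At a movable triangle, \eqref{eq:slide} replaces the two adjacent twist regions by a single bad crossing. In an exceptional chain, both faces are triangles by~\eqref{eq:uncapped}. We apply \eqref{eq:slide} at both, each time with one crossing of $R_1$. This replaces three twist regions by two bad crossings.

Now let the chosen face be the arch $W$ of a special bigon in column $i$. Regard $\sigma_i$ as the rational tangle $[1]$, so that $\sigma_i^2=[\frac12]$. By Conway's classification of rational tangles~\cite{C}, this is isotopic to the horizontal sum
\[[1]+[-\tfrac32]+[1].\]
The middle summand, drawn alternating, is a bad tangle. The outer summands are not bad, and they turn $W$ and $E$ into faces with three corners. Each of these faces is adjacent to a short region: $W$ is movable, and the region above $E$ is the only right crossing of $N$. So \eqref{eq:slide} applies on both sides. The four twist regions adjacent to $W$ and $E$ are thereby replaced by three bad tangles.

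These modifications do not interfere with each other. Those at different faces clearly use different crossings of the other parity. For the bad crossings, only the regions adjacent to $E$ need checking. The lower one is not adjacent to a chosen face, as $W$ is active. Neither is the upper one, since the face above it has a left crossing. By \eqref{eq:uncapped}, neither lies in an exceptional chain. Finally, suppose that the region above $E$ lies directly below the arch $E'$ of another special bigon. Then $N=S'$, and the left crossings of $N$ form one twist region adjacent to both $W$ and $W'$. So $W'$ is not chosen.

By Lemma~\ref{lem:flip}, each remaining bad tangle costs one crossing change. If column $1$ is bad, we save one more. Indeed, the $r$ bad tangles remaining in that column, together with the region to the left of the braid, form a tangle in a disc with $2r$ ends. Adding the bounds for the two parities proves the lemma.
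\end{proof}

\begin{lemma}\label{lem:poor}
In a chain in column $j$, only $R_0$ and $R_k$ can be poor. If $k=1$ and both are poor, then $j=n-2$, and their caps are the only faces of column $n-1$.
\end{lemma}

\begin{proof}
Put $u=\sigma_j$ and $v=\sigma_{j+1}$. By \eqref{eq:uncapped}, active faces adjacent to poor regions are triangles. After commuting distant generators, a poor interior region therefore gives a subword
\[u^p\,vu^2v\,u^q=u^{p+q}\,vu^2v.\]
This rewriting preserves the sum of indices and lowers $t$, which is impossible.

In the second situation, if $v$ occurred at least three times, we would find a subword $vu^2vu^2v=uvu^3vu$ and could lower the sum of indices. So the two caps are the only faces of column $j+1$. They have no right crossings, whence $j+1=n-1$.
\end{proof}

Set $M=\frac12\lfloor n^2/4\rfloor\geq3$.

\begin{lemma}\label{lem:count}
We have $c\leq(M+1)(c-t+\nu+1)$.
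\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, put $w_j=j(n-j)/2$. Then $w_j\leq M$, $w_0=w_n=0$ and $2w_j-w_{j-1}-w_{j+1}=1$. Let $c_j$ be the number of crossings $\sigma_j$. Summation by parts gives
\[c=\sum_jw_j(2c_j-c_{j-1}-c_{j+1})=\sum_{\text{faces}}w_j(2-a-b),\]
where $j$ is the column and $(a,b)$ the type of the face. If $b\geq1$, then $1-b$ is minus the number of right children, and similarly for $a$. Hence
\[c=\sum_{\text{faces with }a=0}(w_j-w_{j-1})+\sum_{\text{faces with }b=0}(w_j-w_{j+1}).\]
Each bigon contributes $1$. We say that a triangle or left arch has a \emph{debt} $w_j$ and a \emph{credit} $w_{j-1}$, and that a right arch has a debt $w_j$ and a credit $w_{j+1}$. It suffices to pay all debts out of the credits and the following funds: $M$ for each bigon, $M+1$ for each chosen face, and a reserve of $M+1$.

\smallskip
\emph{Step 1: inactive arches.} A face in column $j$ with at least two right crossings can \emph{settle the amount $w_j$ to the right}, as follows. If some right child is an inactive left arch, use the credit of the lowest such child. Otherwise all right children are bigons or active, so the right crossings make up exactly one chain; pass the amount on to that chain. Every inactive left arch settles its debt in this way. Some faces that are not arches will do so in Step~3. No face does so twice.

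A right arch pays its debt with the credit of the lowest right arch among its left children. If there is none, it is a cap, and it pays out of the fund of one of its bigons. Every rich region then retains at least $M$.

\smallskip
\emph{Step 2: chains.} The face at which column $1$ was cut, if any, pays $w_1\leq M$ from the reserve.

A chain in column $j$ owes at most $w_{j-1}+k(w_j-w_{j-1})$, including the amount it may receive from the left in Step~1 or~3. If $k=0$ and the chain has received such an amount, then $R_0$ is not short, so it can pay unless it is poor. Step~3 will not pass anything to such a poor chain. If the amount came from Step~1, then the bigon of the poor region is special and its arch $W$ is inactive. We postpone this case to Step~3.

Let $k\geq1$. We divide $F_1,\dots,F_k$ into groups and pay
\[w_{j-1}+g(w_j-w_{j-1})=w_{j+g-1}+\tbinom g2\]
for each group of size $g$. This suffices since $w_{j-1}\geq0$. For $g=1,2,3$, the price is at most $M$, $M+1$, $2M$, respectively.

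Suppose first that the chain contains a short region $R$. Each chosen face pays for itself and for its successor in its sequence of movable faces, if there is one. Each face that is not movable is paid for by the adjacent region in the direction of $R$. That region is interior and not short, so it is rich by Lemma~\ref{lem:poor}. No region is used twice. We record:
\begin{equation}\label{eq:spare}
\text{if $F_k$ is chosen, then the chain has at least $1$ left over.}
\end{equation}

Suppose next that there is no short region. The $k-1$ interior regions are rich. If $R_0$ or $R_k$ is rich too, use groups of size one. If $k\geq3$, use one group of size three and otherwise groups of size one. There remain the chains with $k\leq2$ and two poor ends.
\begin{itemize}
\item Let $k=1$. By Lemma~\ref{lem:poor}, there is at most one such chain, and $w_{j+2}=0$. The chain owes at most $w_j$ and retains $2M-2w_{j+1}=2M-w_j-1$. The shortfall is at most $1$, which the rest of the reserve covers.
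\item Let $k=2$. The chain owes at most $w_{j+1}+1$. If it is exceptional, the chosen face pays. Otherwise $R_1$ retains at least $2M$, unless it is capped and has length three. In that last case, we add the credit $w_{j+2}$ of its cap. This cap is not the lowest right arch among the children of any face, because the cap of $R_0$ precedes it. The funds suffice, as
\[(4M-3w_{j+1})+w_{j+2}-(w_{j+1}+1)=4M-2w_{j+1}-w_j-2\geq0.\]
\end{itemize}

\emph{Step 3: special bigons with inactive $W$.} Such a bigon in column $i$ has its own fund $M$ and must pay $w_{i-1}+w_{i+1}=2w_i-1$ in total, including the debt of its cap. It is enough to find a further $w_i$.

(a) If $N$ has at least two right crossings, then $N$ settles $w_i$ to the right. This leaves $M+1-w_i$ over.

(b) If $N$ has one right crossing and a right arch among its left children, use the credit $w_i$ of the lowest such arch.

(c) Otherwise, since $W$ is inactive, the region below $E$ is the top region of a chain whose last face is chosen. In particular, $S$ has at least two right crossings. If $S$ was not used in (a), it settles $w_i$ to the right. If it was, then $S=N'$ for a special bigon directly below $S$, with inactive arch $W'$. There are three possibilities.
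\begin{itemize}
\item Some left child of $S$ is a right arch. Use the credit of the lowest one. It was not used in (b).
\item The left crossings of $S$ form one twist region of length at least two. This region lies between $W'$ and $W$, so it is a chain by itself. It is not capped, by \eqref{eq:uncapped}. It has received nothing from the left, because it is adjacent to an inactive left arch. Use its fund, which is at least $M$.
\item The face $S$ has one left crossing. Then $W'$ directly precedes $W$, so the credit $w_{i-2}$ of $W$ is unused. Add to it the $1$ from \eqref{eq:spare} and the amount left over by the lower bigon in (a). Since $3w_i-w_{i-2}=2w_{i+1}+3$, we have
\[M+w_{i-2}+1+(M+1-w_i)-(2w_i-1)=2M-2w_{i+1}\geq0.\]
\end{itemize}
A chain that receives an amount from $N$ or $S$ contains a region adjacent to $E$. By \eqref{eq:uncapped}, it is not a single poor region, as promised in Step~2. All debts are now paid.
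\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dalt}]
For $n=3,4$, the bounds $\frac14$ and $\frac13$ are known~\cite{AK,BFLZ}, and closed braids on fewer strands are alternating. Let $n\geq5$. If some positive word for $L$ misses a generator, then $L$ is a split union of closed positive braids of minimal index on fewer strands. The bound increases with $n$, so we conclude by induction. Otherwise, Lemmas~\ref{lem:moves} and~\ref{lem:count} give
\[2\dalt(L)\leq c-(c-t+\nu+1)\leq c-\frac c{M+1}.\qedhere\]
\end{proof}

\section{Partial smoothings and Khovanov width of positive braids}\label{sec:width}

The proof of Theorem~\ref{thm:vanish} is an induction on the number of crossings. The next lemma provides an isotopy whenever smoothing does not help. Diagrams lie on $S^2$. The search for a minimal lens in its proof is in the spirit of the sweeping arguments of Snoeyink and Hershberger~\cite{SH}.

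\begin{lemma}\label{lem:lens}
Let $D$ be a connected diagram with at least one crossing, such that $|D_X|<|D|$ for all $X\neq\emptyset$. Then the same link has a diagram with one positive and one negative crossing fewer.
\end{lemma}

\begin{proof}
\emph{Step 1: excluded configurations.} The inequality passes to the subdiagram formed by any set of components. Smoothing a self-crossing does not lower the number of components, so all components are simple closed curves. If two of them had two crossings of equal sign, we could orient them so that both are negative. The B-smoothings at these crossings are then oriented, so the first merges the curves and the second splits them again. Hence two curves that meet cross exactly twice, with the same curve on top both times. We write $K>K'$ if $K$ is on top.

Call three pairwise crossing curves \emph{cyclic} if they can be labelled so that $K>K'>K''>K$. Call them \emph{octahedral} if one separates the two crossings of the other two. Equivalently, along each of them the crossings with the other two alternate. The following configurations do not occur.

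(A) \emph{A cyclic octahedral triple.} This is the alternating diagram of the Borromean rings, whose all-B smoothing has four circles.

(B) \emph{A cyclic triple and a fourth curve $K$ that forms an octahedral triple with any two of its members.} By (A), the cyclic triple is not octahedral, and $K$ lies above all three curves or below all three. Draw $K$ as the equator and number its crossings $1,\dots,6$. In each hemisphere we see three chords, pairwise crossing once and enclosing an alternating triangle. As the triple is not octahedral, the two pictures are related by the reflection in the equator, which exchanges A- and B-smoothings. So, after renumbering, the B-smoothing of one hemisphere consists of a circle and arcs with ends $\{1,2\},\{3,4\},\{5,6\}$. That of the other consists of arcs with ends $\{2,3\},\{4,5\},\{6,1\}$. The B-smoothings along $K$ join the hemispheres with a shift by one. We obtain four circles from four curves, contrary to the hypothesis.

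\smallskip
\emph{Step 2: a minimal lens.} A \emph{side} is a closed disc bounded by one of the curves. A \emph{lens} is the intersection of two sides whose boundaries cross. A closed disc $\Omega$ in general position is \emph{admissible} if its interior contains a lens and every curve meeting $\Omega$ does so in a single arc.

Admissible discs exist. Indeed, a side $H$ that is minimal under inclusion contains no other curve, and some curve cuts it into two lenses. Enlarge $H$ slightly, and then dent it so as to omit a short piece of $\partial H$ on one of these lenses.

Take an admissible $\Omega$ containing the fewest complementary regions of $D$. In it, take a lens $\Lambda=H_1\cap H_2$ for which the disjoint arcs $H_1\cap\partial\Omega$ and $H_2\cap\partial\Omega$ have minimal total length. Put $K_i=\partial H_i$.

Suppose that a third curve $K_3$ crosses $\partial\Lambda$ four times. These are all its crossings with $K_1\cup K_2$. So the arc $K_3\setminus\Omega$ lies in $H_1\setminus H_2$ or in $H_2\setminus H_1$, say in the former. Then one side $H_3$ of $K_3$ satisfies $H_3\cap\partial\Omega\subsetneq H_1\cap\partial\Omega$. The lens $H_3\cap H_2$ misses $\partial\Omega$ and has its corners in $\Omega$. It thus lies in $\Omega$, contradicting the choice of $\Lambda$. Hence every other curve meets $\Lambda$ in at most one arc.

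Suppose that $\Lambda$ properly contains a lens. This lens misses $K_1$ or $K_2$, say $K_2$. Enlarging $\Lambda$ slightly along $K_1$ and shrinking it along $K_2$ gives an admissible disc with fewer regions than $\Omega$, a contradiction. Therefore every arc in $\Lambda$ runs from $K_1$ to $K_2$, and two such arcs cross at most once. In particular, every other curve meeting $\Lambda$ forms an octahedral triple with $K_1$ and $K_2$.

\smallskip
\emph{Step 3: the isotopy.} We may assume $K_1>K_2$. Suppose that $K_3>K_1>K_4$, and that $K_4$ passes over $K_3$ at a point of $\Lambda$. By (A), we have $K_4\neq K_2$, and $K_1$ does not separate the two crossings of $K_3$ and $K_4$. The second of these crossings is not in $\Lambda$, so $K_2$ separates them. This is configuration (B).

Thus, within $\Lambda$, the curves above $K_1$ pass over the curves below $K_1$, including $K_2$. We can slide the arc $K_1\cap\Lambda$ between these two layers, across $\Lambda$ and just beyond $K_2$. This removes the two corners of $\Lambda$ and preserves the number and the signs of the other crossings.
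\end{proof}

Fix a field $\mathbb F$, and let $(C(D),d)$ be the reduced Khovanov complex of a diagram with a basepoint. A generator is a state whose circles, other than the based one, are labelled $1$ or $x$. Its \emph{level} is
\[\#\{\text{A-smoothings}\}+\#\{\text{labels }1\}-\#\{\text{labels }x\}=\delta+c_-.\]
The level does not depend on orientations. For a point $p$ on $D$, let $x_p$ be multiplication by $x$ on the circle through $p$; it is zero on the based circle. Both $d$ and $x_p$ lower the level by two.

We use Roberts' twisted Khovanov homology~\cite{R} in the form given by Jaeger~\cite{J}. In characteristic two, Lemma~\ref{lem:twisted} below is essentially theirs. To treat all fields we let the variables anticommute, much as in~\cite{BLS}.

Mark finitely many points $p$ on $D$, at least one on each component. Let $A$ be the skew field of fractions of the $\mathbb F$--algebra with generators $\theta_p$ and relations $\theta_p\theta_q=-\theta_q\theta_p$ for $p\neq q$. Let $\theta_p$ act on $A\otimes C(D)$ by left multiplication, with the sign $(-1)^h$. It then anticommutes with all maps of $C(D)$ of odd homological degree. Since $x_p^2=0$, the map
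\[\partial=d+\sum_p\theta_px_p\]
is a differential. Let $\mu(D)$ be the lowest level in which its homology is non-zero, or $\infty$ if the homology vanishes.

\begin{lemma}\label{lem:twisted}
The number $\mu(D)$ has the following properties.
\begin{enumerate}
\item[\emph{(i)}] It is independent of the marked points, and $\mu(D)-c_-$ is an invariant of the based oriented link.
\item[\emph{(ii)}] For a knot, it is the lowest level of reduced Khovanov homology.
\item[\emph{(iii)}] If $D$ is disconnected, then $\mu(D)=\infty$.
\item[\emph{(iv)}] If $D_A$ and $D_B$ are the two smoothings of one crossing, then $\mu(D)\geq\min\{\mu(D_A)+1,\mu(D_B)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ and $p'$ lie on one strand, on opposite sides of a crossing. Let $H$ be the reverse saddle at this crossing, with the signs of the cube of resolutions. It preserves the level, commutes with all $x_q$, and satisfies
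\[dH+Hd=x_p+x_{p'},\qquad H^2=0,\qquad x_pH=x_{p'}H.\]
Let $\partial'$ arise from $\partial$ by replacing $\theta_px_p$ with $-\theta_px_{p'}$. The relations give $\partial'(1-\theta_pH)=(1-\theta_pH)\partial$, and $1-\theta_pH$ is invertible. So marked points slide past crossings, up to sign.

Collect the marked points of each component $K$ in one place. The differential becomes $d+\sum_K\Theta_Kx_K$, where the $\Theta_K$ are non-zero linear forms in disjoint sets of variables. They generate a copy of the skew field belonging to one marked point per component, and $A$ is a vector space over it. This proves independence of the marked points. For a knot, collect them next to the basepoint to obtain (ii).

Diagrams of a based link are related by Reidemeister moves away from the basepoint~\cite{K}. Slide the marked points out of the disc supporting such a move. The local homotopy equivalences and homotopies of~\cite{BN} then commute with all $x_p$, so they work for $\partial$ as well. This proves (i).

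For the rest, mark every edge. Filter the complex by the number of A-smoothings. On a single state, the associated graded differential is $\sum_Z\Theta_Zx_Z$, where $Z$ runs over the circles without the basepoint and $\Theta_Z=\sum_{p\in Z}\theta_p\neq0$. If $D$ is disconnected, every state has such a circle $Z$. The map $x\mapsto1$, $1\mapsto0$ on $Z$, multiplied by $\Theta_Z^{-1}$, is a contraction. This proves (iii). Finally, the complex of $D_B$ is a subcomplex of that of $D$, and the quotient is the complex of $D_A$ with levels raised by one. This proves (iv).
\end{proof}

\begin{lemma}\label{lem:components}
For every diagram $D$ and every set $X$ of crossings, we have $\mu(D)\geq|D_X|-1$.
\end{lemma}

\begin{proof}
We use induction on the number of crossings. The claim holds for disconnected diagrams and for the crossingless unknot.

Suppose $X\neq\emptyset$. Smooth one crossing of $X$, and let $X'$ be the rest of $X$. Then $(D_B)_{X'}=D_X$. The diagram $(D_A)_{X'}$ differs from it by one saddle, so it has at least $|D_X|-1$ components. Lemma~\ref{lem:twisted}(iv) gives the claim.

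Suppose $X=\emptyset$. If $|D_Y|\geq|D|$ for some $Y\neq\emptyset$, apply the previous case to $Y$. Otherwise Lemma~\ref{lem:lens} provides a smaller diagram $D'$ of the same link, and Lemma~\ref{lem:twisted}(i) gives $\mu(D)=\mu(D')+1\geq|D|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $\mu_0(D)$ be the lowest level of ordinary reduced Khovanov homology. It also satisfies the inequality of Lemma~\ref{lem:twisted}(iv). We prove $\mu_0(D)\geq|D_X|-\kappa(D,X)$ by induction on $|D|$. For knots, this follows from Lemmas~\ref{lem:twisted}(ii) and~\ref{lem:components}.

If $|D|\geq2$, smooth a crossing between two different components, taking it from $X$ if possible. Both $D_A$ and $D_B$ are connected and have one component fewer. If the crossing lies in $X$, remove it from $X$. Then $\kappa$ is unchanged, while $|D_X|$ is unchanged for $D_B$ and drops by at most one for $D_A$. If no such crossing lies in $X$, then for both smoothings $\kappa$ drops by one and $|D_X|$ by at most one. In either case the claim follows.
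\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Cut the closed braid diagram $D$ along a horizontal line, so that it has $n$ strands. The edges of the complete graph on $n$ vertices can be partitioned into $n'$ matchings. Hence there is a matching of the strands for which the set $X$ of crossings between matched strands has $|X|\geq c/n'$.

The B-smoothing of a positive braid crossing is horizontal. So a matched pair with $r\geq1$ crossings yields $r-1$ components of $D_X$ that avoid the cut, one between any two successive crossings. In addition, each of the $\kappa(D,X)$ classes contributes a component meeting the cut. Theorem~\ref{thm:vanish} therefore bounds $\delta$ from below by $|X|-\lfloor n/2\rfloor$.

For an upper bound, apply Theorem~\ref{thm:vanish} to the mirror image of $D$, smoothing all its $c$ negative crossings to obtain $n$ circles, and use duality. Altogether, over any field, the reduced Khovanov homology of $L$ is supported in
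\[\frac c{n'}-\Big\lfloor\frac n2\Big\rfloor\ \leq\ \delta\ \leq\ c-n+1.\]
The unreduced complex is an extension of two copies of the reduced one, shifted by $\pm1$. Its homology is thus supported in this interval enlarged by one at each end. By universal coefficients, the same holds over $\mathbb Z$. Since adjacent diagonals differ by two in $\delta$,
\[2\big(w_{Kh}(L)-2\big)\leq c-n+1-\frac c{n'}+\Big\lfloor\frac n2\Big\rfloor\leq c-\frac c{n'}.\qedhere\]
\end{proof}

\section{Sharpness and links of braid index 5}\label{sec:sharp}

The extremal examples are those used in~\cite{BFLZ} for $k=n-1$ and for $n=4$. We repeat the computation for general parameters.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $L_{n,k}$ be the closure of
\[(\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1)^k,\qquad k\geq1.\]
It has $n$ components, hence braid index $n$ and crossing number $c=2k(n-1)$. The diagram is positive, and it becomes negative when the first strand is reversed. So both the all-A and the all-B smoothing are Seifert states, and the diagram is adequate. These smoothings have $s_A=n$ and $s_B=2k+n-2$ circles. Abe's formula for adequate diagrams (\cite[Theorem~3.2]{A}; see~\cite[Section~2]{BFLZ} for links) gives
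\[\dalt(L_{n,k})\geq w_{Kh}(L_{n,k})-2=\tfrac12(c-s_A-s_B)+1=(n-2)(k-1).\]
Dividing by $c$ and letting $k\to\infty$ yields the lower bound $\frac{n-2}{2(n-1)}$. For $n=5$ it equals $\frac38$, so (i) follows from Theorem~\ref{thm:dalt}. Items (ii) and (iii) follow from Theorem~\ref{thm:width}.
\end{proof}

It remains open whether $\frac12-r_n$ has order $n^{-1}$, order $n^{-2}$, or an order in between. By Theorem~\ref{thm:width}, a proof that its order is smaller than $n^{-1}$ would require a lower bound for the dealternation number stronger than the Khovanov width.

\begin{thebibliography}{99}
\bibitem{A} T.~Abe: \emph{The Turaev genus of an adequate knot}, Topology Appl.~\textbf{156} (2009), 2704--2712.

\bibitem{AK} T.~Abe and K.~Kishimoto: \emph{The dealternating number and the alternation number of a closed 3--braid}, J.~Knot Theory Ramifications~\textbf{19} (2010), 1157--1181.

\bibitem{BFLZ} S.~Baader, P.~Feller, L.~Lewark, and R.~Zentner: \emph{Khovanov width and dealternation number of positive braid links}, arXiv:1610.04534.

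\bibitem{BLS} J.~A.~Baldwin, A.~S.~Levine, and S.~Sarkar: \emph{Khovanov homology and knot Floer homology for pointed links}, J.~Knot Theory Ramifications~\textbf{26} (2017).

\bibitem{BN} D.~Bar-Natan: \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol.~\textbf{9} (2005), 1443--1499.

\bibitem{CK} A.~Champanerkar and I.~Kofman: \emph{Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc.~\textbf{137} (2009), 2157--2167.

\bibitem{CKS} A.~Champanerkar, I.~Kofman, and N.~Stoltzfus: \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol.~\textbf{7} (2007), 1531--1540.

\bibitem{C} J.~H.~Conway: \emph{An enumeration of knots and links, and some of their algebraic properties}, Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{J} T.~C.~Jaeger: \emph{A remark on Roberts' totally twisted Khovanov homology}, arXiv:1109.1805.

\bibitem{JLPZ} K.~Jin, A.~M.~Lowrance, E.~Polston, and Y.~Zheng: \emph{On the Turaev genus of torus knots}, arXiv:1703.02506.

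\bibitem{K} M.~Khovanov: \emph{Patterns in knot cohomology, I}, Experiment. Math.~\textbf{12} (2003), 365--374.

\bibitem{M} V.~O.~Manturov: \emph{Minimal diagrams of classical and virtual links}, preprint, 2005.

\bibitem{R} L.~Roberts: \emph{Totally twisted Khovanov homology}, arXiv:1109.0508.

\bibitem{SH} J.~Snoeyink and J.~Hershberger: \emph{Sweeping arrangements of curves}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci.~\textbf{6} (1991), 309--349.

\bibitem{T} P.~Tru\"ol: \emph{The upsilon invariant at 1 of 3--braid knots}, arXiv:2108.03674.
\end{thebibliography}
\end{document}
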